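\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\baselineskip=15pt
\title{{\bf Liouville-Arnold Integrability of the\break Ostrovsky-Vakhnenko Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We prove that the charges generated by the bi-Hamiltonian structure of the periodic Ostrovsky-Vakhnenko (OV) equation form a complete set. In the whole region $u_{xx}+1/3>0$, with no smallness assumption, each joint level set is a single torus. The torus is swept out by the periodic flows of explicit action variables, and the OV flow on it is linear. Every smooth solution in this region is therefore almost periodic in time. The same holds for the Degasperis-Procesi equation with positive momentum.

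\section{Introduction:}

The Ostrovsky-Vakhnenko (OV) equation
\begin{equation}
u_t+uu_x+\partial^{-1}u=0\label{OV}
\end{equation}
arises for long waves in a rotating fluid \cite{Ostrovsky} and for short waves in a relaxing medium \cite{Vakhnenko}. We study it for smooth periodic $u$ of zero mean, with $\partial^{-1}$ the primitive of zero mean. A scaling makes the period equal to one. In the variable $m=u_{xx}+1/3$ the equation is equivalent to
\begin{equation}
m_t+um_x+3u_xm=0\;.\label{meq}
\end{equation}
With $m=\epsilon^2u-u_{xx}$ instead, (\ref{meq}) is the Degasperis-Procesi (DP) equation on a circle of length $\epsilon>0$, rescaled to unit length. Both equations have the spectral problem \cite{DHH,HW}
\begin{equation}
\psi_{xxx}-\epsilon^2\psi_x=\lambda m\psi\;,\label{spec}
\end{equation}
where $\epsilon=0$ in the OV case.

Brunelli and Sakovich \cite{BS} wrote (\ref{OV}) in the bi-Hamiltonian form $u_t=\cD_1\,\delta H_1/\delta u=\cD_2\,\delta H_4/\delta u$, with
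\begin{equation}
\cD_1=D_x\;,\qquad \cD_2=9D_x^{-2}v^{-2}D_xv^{-1}D_x^{-3}v^{-1}D_xv^{-2}D_x^{-2}\;,\qquad v=m^{-1/3}\;.\label{pair}
\end{equation}
Here $H_1=\int[\frac12(\partial^{-1}u)^2-\frac16u^3]dx$ and $H_4=-\frac12\int u_{xx}dx$. Their result is algebraic, and the second representation is formal since $H_4$ vanishes identically. The algebraic theory is by now well developed. Compatibility of the pair is treated in \cite{HW,LMT}, hierarchies of charges are given in \cite{LMT,Pryk}, and the DP hierarchy is matched with the Kaup-Kupershmidt hierarchy in \cite{KLOQ}.

These results do not say whether there are enough charges to determine the motion. For the KdV and Camassa-Holm equations the level sets of the charges are known to be tori carrying linear flows \cite{MT,CM,KP}. The proofs rest on self-adjoint spectral problems of second order, and much less is known for (\ref{spec}). For the DP equation there are algebro-geometric solutions \cite{HZFQ}, Sobolev bounds for small solutions \cite{FGPa}, and small quasi-periodic solutions obtained by KAM theory \cite{FGP}. The authors of \cite{FGP} note that a global description like that of KdV is not available. For the related third order operator of the good Boussinesq equation, both McKean's theory \cite{McKean} and the recent description of the spectral curve by Badanin and Korotyaev \cite{BK} assume small coefficients.

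In this paper we pass from the formal integrability of \cite{BS} to integrability in the sense of Liouville and Arnold, for data of any size. Fix $\epsilon\ge0$. The phase space is the set of smooth positive functions $m$ of period one, with the $C^\infty$ topology. The flow of a Hamiltonian $F$ is
\begin{equation}
m_t=\cD\,\frac{\delta F}{\delta m}\;,\qquad \cD=D_x(D_x^2-\epsilon^2)(D_x^2-4\epsilon^2)\;.\label{ham}
\end{equation}
For $\epsilon=0$ this is the structure $\cD_1$ in the variable $m$. Let $T(\lambda)=\sum T_n\lambda^n$ be the trace of the monodromy matrix of (\ref{spec}). For $\epsilon=0$ the $T_n$ are the charges generated by the pair (\ref{pair}). Let $\Iso(m)$ be the joint level set of the $T_n$ through $m$.

\medskip
\noindent{\bf Theorem.} {\it There are smooth functionals $I_1,I_2,\dots\ge0$, determined by $T$ and given by (\ref{action}), with the following properties.
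\begin{enumerate}
\item[(A)] The $T_n$ and $I_n$ are all in involution. Their flows exist for all time and commute. The flow of each $I_n$ is $2\pi$-periodic.
\item[(B)] Given $m$, let $\cN=\{n:I_n(m)>0\}$. Let $\theta\cdot m$ be the result of following the flow of $I_n$ for a time $\theta_n$, for every $n\in\cN$. Then $\theta\mapsto\theta\cdot m$ is a homeomorphism of the torus $({\mathbb R}/2\pi{\mathbb Z})^{\cN}$, with the product topology, onto $\Iso(m)$.
\item[(C)] The solution of the OV equation ($\epsilon=0$, $\int m\,dx=1/3$) or of the DP equation ($\epsilon>0$) with initial value $m$ is $(\omega t)\cdot m$, where the frequencies $\omega_n$ depend only on the torus. The flow of each $T_n$ has the same form. All these solutions are almost periodic in time with values in $C^\infty$.
\end{enumerate}}

The condition $m>0$ is sharp for the OV equation. The function $\frac13-u(\frac t3-x,t)$ solves the $\mu$DP equation of \cite{LMT}, with momentum $m(\frac t3-x,t)$. Preston \cite{Preston} proved that $C^2$ solutions of that equation break down in finite time if the momentum changes sign. The theorem thus covers the whole interior of the set of data with global smooth solutions.

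In Section \ref{charges} we derive the charges and the Lax matrices of their flows. In Section \ref{compact} we show that the level sets are compact. Section \ref{gaps} locates the branch points of the spectral curve. It combines McKean's reduction to an equation of second order \cite{McKean} with positivity, which Lundmark and Szmigielski \cite{LS} exploited for (\ref{spec}) on the line. Section \ref{actions} introduces actions modelled on those of Flaschka and McLaughlin \cite{FM}, and proves periodicity of their flows by a factorization argument of the kind used in \cite{RS}. Section \ref{inverse} solves a uniqueness problem; its last step is the method of spectral mappings \cite{Yurko}. The theorem is assembled in Section \ref{tori}.

\section{Commuting charges and their Lax matrices}\label{charges}

Let $E_{ij}$ be the $3\times3$ matrix units, $N=E_{12}+E_{23}$ and $E=E_{31}$. For $\Psi=(\psi,\psi_x,\psi_{xx}-\epsilon^2\psi/2)^\top$, equation (\ref{spec}) reads
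\[
\Psi_x=U\Psi\;,\qquad U(\lambda)=U_0+\lambda mE\;,\qquad U_0=N+\tfrac12\epsilon^2N^\top\;.
\]
Let $Y(x,\lambda)$ be the matrix solution with $Y(0,\lambda)=\one$. The monodromy matrix is $M(x,\lambda)=Y(x+1,\lambda)Y(x,\lambda)^{-1}$, and $T={\rm tr}\,M$. We write
\[
f^*(\lambda)=f(-\lambda)\;,\qquad J=E_{13}-E_{22}+E_{31}\;,\qquad A^\sigma=-JA^\top J\;.
\]
Since ${\rm tr}\,U=0$ and $U^\sigma=U^*$, we have
\begin{gather}
M^{-1}=J(M^*)^\top J\;,\qquad \det(\mu-M)=\mu^3-T\mu^2+T^*\mu-1\;,\label{char}\\
{\rm adj}(\mu-M)=\mu^2+\mu(M-T)+M^{-1}\;,\qquad {\rm adj}(\mu-M)_{13}=\mu M_{13}+M_{13}^*\;.\label{adj}
\end{gather}
If $\mu$ is a simple eigenvalue of $M$ with spectral projector $P(x,\lambda)$, variation of constants gives
\begin{equation}
\frac{\delta T}{\delta m}=\lambda M_{13}\;,\qquad \frac{\delta\log\mu}{\delta m}=\lambda P_{13}\;.\label{grad}
\end{equation}

At $\lambda=\kappa$, both $M$ and $P$ are periodic solutions of $A_x=[U(\kappa),A]$. For any solution $A$ put $g=A_{13}$ and $p=A_{12}+A_{23}$. The equation gives $p_x=A_{33}-A_{11}$, so that
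\begin{equation}
A+A^\sigma=pN-p_x(E_{11}-E_{33})+(A_{21}+A_{32})N^\top\;.\label{sym}
\end{equation}
Every $A$ is a sum of solutions of rank one. For these $g=\psi\phi$ and $p=\psi_x\phi-\psi\phi_x$, where $\psi$ and $\phi$ solve (\ref{spec}) at $\kappa$ and $-\kappa$. With $h=\psi_x\phi_x$, differentiation yields
\begin{align*}
g_{xxx}&=\epsilon^2g_x+3h_x\;,& h_{xx}&=2\epsilon^2h-\kappa mp+2\psi_{xx}\phi_{xx}\;,\\
(\psi_{xx}\phi_{xx})_x&=\epsilon^2h_x-\kappa mp_x\;,& p_{xx}&=\epsilon^2p+2\kappa mg+\psi_{xx}\phi_x-\psi_x\phi_{xx}\;.
\end{align*}
It follows that, for every $A$,
\begin{equation}
\cD g=-3\kappa(pm_x+3p_xm)\;,\qquad p_{xxx}-\epsilon^2p_x=\kappa(2gm_x+3g_xm)\;.\label{lenard}
\end{equation}
Take $A=M$ and $\epsilon=0$, eliminate $p$, and use $\delta/\delta u=D_x^2\,\delta/\delta m$. The result is
\[
\cD_1\frac{\delta T_{n+2}}{\delta u}=-3\,\cD_2\frac{\delta T_n}{\delta u}\;.
\]
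This is the recursion of the pair (\ref{pair}), with every constant of integration fixed by $M$. It starts from $T_1=\frac12\int m\,dx=\frac16-H_4$.

For any $\epsilon$, (\ref{grad}) and (\ref{lenard}) show that the flow of $T(\kappa)$ is a transport equation,
\begin{equation}
m_t+\xi m_x+3\xi_xm=0\;,\label{transport}
\end{equation}
with velocity $\xi=3\kappa^2p$ and $A=M(x,\kappa)$. Expand $p=p_0+\kappa p_1+\cdots$ and $g=g_0+\cdots$. Since $M(x,0)=e^{U_0}$, both $p_0$ and $g_0$ are positive constants. Hence $T_1=g_0\int m\,dx$, and $T_2$ generates translations. The velocity of $T_3$ is $3p_1$, where $p_1$ is linear in $m$, commutes with translations and satisfies $p_{1,xxx}-\epsilon^2p_{1,x}=2g_0m_x$. So $p_1$ is $\pm2g_0u$ plus a fixed multiple of $T_1$. On each level set, the OV or DP flow is therefore the flow of a linear combination of $T_2$ and $T_3$.

Now define
\begin{equation}
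V_A(\lambda)=\frac{\lambda A}{\kappa-\lambda}-\frac{\lambda A^\sigma}{\kappa+\lambda}-\lambda mpE\;.\label{VA}
\end{equation}
From $A^\sigma_x=[U(-\kappa),A^\sigma]$, (\ref{sym}) and $[E,N^\top]=0$ we obtain
\begin{align}
V_{A,x}-[U(\lambda),V_A]&=\lambda m[E,A+A^\sigma]-\lambda(mp)_xE+\lambda mp[N,E]\nonumber\\
&=-\lambda(pm_x+3p_xm)E\;.\label{zc}
\end{align}
Thus (\ref{transport}) with $\xi=p$ is the zero curvature condition $U_t=V_{A,x}-[U,V_A]$. For periodic $A$ it implies $M_t=[V_A,M]$, so the derivative of $T(\lambda)$ along this vector field vanishes. The choice $A=M$ gives
\begin{equation}
\{T(\lambda),T(\kappa)\}=0\qquad\mbox{for all }\lambda,\kappa\;.\label{inv}
\end{equation}

\section{Compactness of the level sets}\label{compact}

Put $\rho=m^{1/3}$, $y=\int_0^x\rho\,dx$, $L=y(1)$, $w=\rho_y/\rho$ and $\chi=\rho\psi$. This well known transformation \cite{DHH,KLOQ} takes (\ref{spec}) into
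\begin{equation}
\chi_{yyy}+2q\chi_y+q_y\chi=\lambda\chi\;,\qquad q=-w_y-\frac{w^2}{2}-\frac{\epsilon^2}{2\rho^2}\;.\label{KK}
\end{equation}
Let $\lambda=k^3$ with $|\arg k|\le\pi/3$, and set
\[
z=kL\;,\qquad \cE=e^{{\rm Re}\,z}\;,\qquad K={\rm diag}(1,k,k^2)\;.
\]
Then $Z=(\chi,\chi_y/k,\chi_{yy}/k^2)^\top$ equals $K^{-1}\Lambda\Psi$. The matrix $\Lambda(x)$ is periodic, independent of $\lambda$ and lower triangular, with diagonal $(\rho,1,1/\rho)$. For $|k|\ge1$,
\begin{equation}
Z_y=\big(kC+O(1/k)\big)Z\;,\qquad C=N+E\;.\label{Zeq}
\end{equation}
The matrix $C$ is unitary, with the cube roots of unity as eigenvalues. Hence $\|e^{kCy}\|=e^{y\,{\rm Re}\,k}$ for $y\ge0$, and Gronwall's inequality gives
\begin{equation}
K^{-1}\Lambda M\Lambda^{-1}K=e^{zC}+O(\cE/k)\;.\label{Mest}
\end{equation}
In particular
\begin{equation}
M_{ij}=O(k^{i-j}\cE)\;,\qquad\mbox{and}\qquad M_{13}=\frac{e^z}{3\rho^2k^2}\big(1+O(1/k)\big)\quad\mbox{as }k\to+\infty\;.\label{entries}
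\end{equation}
These estimates are uniform in $x$ and for $(m,\epsilon)$ in compact sets. By the same argument, the entries of $Y$ are entire in $\lambda$ of order at most $1/3$.

Suppose ${\rm Im}\,k$ is bounded and ${\rm Re}\,k$ is large. By (\ref{Mest}) and (\ref{char}), the eigenvalues of $M$ are $O(\cE)$ and their inverses are $O(\cE^{1/2})$. Their product is $1$ and their sum has size $\cE$. They can therefore be labelled so that
\begin{equation}
|\mu_0|\asymp\cE\;,\qquad|\mu_\pm|\asymp\cE^{-1/2}\;,\label{sizes}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

The substitution $\chi_y=(k+\eta)\chi$ turns (\ref{KK}) into
\begin{equation}
\eta_{yy}+3(k+\eta)\eta_y+(k+\eta)^3+2q(k+\eta)+q_y=k^3\;.\label{ric}
\end{equation}
This has a formal solution $\eta=\sum_{j\ge1}\eta_jk^{-j}$ with $\eta_1=-2q/3$. Each $\eta_j$ is a differential polynomial in $q$ of weight $j+1$, where $q$ has weight 2 and $\partial_y$ has weight 1.

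For $k\to+\infty$, truncations of the series solve (\ref{Zeq}) up to errors $O(k^{-n}e^{ky})$ with $n$ as large as we like. By Duhamel's formula they give approximate eigenvectors of the matrix (\ref{Mest}) near $(1,1,1)^\top$, with relative error $O(k^{-n})$. That matrix times $e^{-z}$ tends to the orthogonal projector onto $(1,1,1)^\top$. Pairing with its dominant left eigenvector and using (\ref{sizes}), we find the asymptotic expansion
\[
\log T\sim kL+\sum_{j\ge1}k^{-j}\int_0^L\eta_j\,dy\;.
\]
So $L$ and all $\int\eta_j\,dy$ are constant on a level set $\Iso$.

The first of these integrals fixes $\int(w^2+\epsilon^2\rho^{-2})dy$. By (\ref{KK}), $q$ is then bounded in $H^{-1}$ on $\Iso$. To use the others, integrate (\ref{ric}):
\[
3k^2\!\int\eta\,dy=-\int(2kq+2q\eta+3k\eta^2+\eta^3)\,dy\;.
\]
At frequency $\zeta$, the part of $\eta$ linear in $q$ has the multiplier $-(2k+i\zeta)/(3k^2+3ik\zeta-\zeta^2)$. The part of $\int\eta\,dy$ quadratic in $q$ therefore has the multiplier
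\[
-\frac{\zeta^2}{3k(9k^4+3k^2\zeta^2+\zeta^4)}=-\frac{\zeta^2(3k^2-\zeta^2)}{3k(27k^6-\zeta^6)}\;.
\]
With $s=3j+1$ this gives
\[
\int\eta_{6j+5}\,dy=-27^{-j-1}\int(\partial_y^sq)^2dy+\mbox{terms of degree }d\ge3\;.
\]
A term of degree $d$ contains $2s+4-2d$ derivatives. After integration by parts, at most $s-1$ of them fall on any one factor. Apply H\"older's inequality, the embedding $H^{1/2-1/d}\subset L^d$, and interpolation between $H^{-1}$ and $H^s$. The term is then $O(\|q\|_{H^s}^{\gamma})$ with
\[
\gamma=\frac{2s+3-d/2}{s+1}<2\;.
\]
Hence $q$ is bounded on $\Iso$ in every Sobolev norm. Since $(\log\rho)_y=w$ is bounded in $L^2$ and $\int_0^Ldy/\rho=1$, both $\rho$ and $1/\rho$ are bounded. The formula for $q$ in (\ref{KK}) now bounds all derivatives of $w$, and so of $m$. Since $\Iso$ is also closed, {\it every level set is compact in $C^\infty$}.

We can now construct the flows. Call a real functional {\it admissible} if it has the form $F=\int T(\kappa)\,d\nu(\kappa)$ for a complex measure $\nu$ of compact support. The $T_n$ are admissible by Cauchy's formula. The flow of $F$ is (\ref{transport}) with $\xi=3\int\kappa^2p\,d\nu$. In terms of the characteristics $x=X(a,t)$, with $X(a,0)=a$, it is equivalent to
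\begin{equation}
X_t=\xi(X,t)\;,\qquad m(X,t)X_a^3=m(a,0)\;.\label{lagr}
\end{equation}
The matrix $M(X(a),\kappa)$ is the monodromy matrix, based at $a$, of
\[
\Psi_a=\big(X_aU_0+\kappa\,m(a,0)X_a^{-2}E\big)\Psi\;.
\]
For every $j\ge1$ it is a smooth $C^j$-valued function of $m(\cdot,0)\in C^{j-1}$ and of $X\in C^j$, where $X-a$ is periodic and $X_a>0$. So (\ref{lagr}) is an ordinary differential equation in each $C^j$, and it has a unique local solution in $C^1$.

Moreover $(\log X_a)_t=\xi_x(X,t)$, and $\xi_x$ is again linear in the entries of $M$ because $p_x=M_{33}-M_{11}$. Thus a solution in $C^j$ is a solution in $C^{j+1}$, and $X$ is smooth as long as it exists in $C^1$. By (\ref{inv}), $m$ stays in its compact level set. Then (\ref{lagr}) bounds $X_a$, $1/X_a$ and the $C^1$ norm of $X_t$, so the solution is global.

The flow depends smoothly on the data. The Lie bracket of two admissible vector fields vanishes by (\ref{inv}), since $\cD$ is skew-adjoint with constant coefficients. We conclude that {\it admissible Hamiltonians have global commuting flows which preserve each level set}.

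\section{Gaps of the spectral problem}\label{gaps}

The discriminant of the polynomial in (\ref{char}) is the even entire function
\[
\Delta=T^2(T^{*2}-4T)-4T^{*3}+18TT^*-27\;.
\]
Let ${\rm Re}\,\lambda\ge0$ and $\cF=\exp(\sqrt3\,|{\rm Im}\,z|/2)$, so that $\cF\le\cE^{1/2}$. Applying (\ref{Mest}) at $\lambda$ and $-\lambda$, we get
\[
T=e^z\big(1+O(1/k)\big)\;,\qquad T^*=e^{z/2}\big(2\cos(\sqrt3z/2)+O(\cF/k)\big)\;,
\]
and hence
\begin{equation}
\Delta=-4e^{3z}\big(\sin^2(\sqrt3z/2)+O(\cF^2/k)\big)\;.\label{disc}
\end{equation}
In the model case $m=L^3$, $\epsilon=0$, the eigenvalues of $M$ are those of $e^{zC}$, and the discriminant is
\begin{equation}
\Delta_0=-27L^6\lambda^2\prod_{n\ge1}\Big(1-\frac{\lambda^2}{k_n^6}\Big)^2\;,\qquad k_n=\frac{2\pi n}{\sqrt3L}\;.\label{disc0}
\end{equation}
It also satisfies (\ref{disc}). By Rouch\'e's theorem, for large integers $\ell$ the function $\Delta$ has exactly $4\ell+2$ zeros in the disc $|\lambda|<R_\ell=k_{\ell+1/2}^3$. Also $\Delta(R_\ell)<0$. We now find all these zeros on the real axis.

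For $\lambda>0$ the entries of $U$ are nonnegative and $U_{12},U_{23},U_{31}>0$. So all entries of $M(x,\lambda)$ are positive. By the Perron-Frobenius theorem, $M$ has a simple dominant eigenvalue $\mu_0>0$ with a positive left eigenvector. The invariant plane $W(x,\lambda)$ annihilated by this eigenvector does not contain $(0,0,1)^\top$. Thus $(\psi,\psi_x)$ are coordinates on $W$, and the solutions with $\Psi\in W$ are those of a real periodic equation
\begin{equation}
\psi_{xx}+a_1\psi_x+a_0\psi=0\;.\label{hill}
\end{equation}
Let $S(\lambda)$ be its monodromy matrix at $x=0$. Its eigenvalues $\mu_\pm$ are the other two eigenvalues of $M$.

Define the Pr\"ufer angle $\alpha$ by $(\psi,\psi_x)\propto(\sin\alpha,\cos\alpha)$, and the rotation number by $r=\lim_{x\to\infty}\alpha(x)/(\pi x)$. We use three standard facts of Floquet theory. The number $r$ is continuous in the coefficients. It is an integer exactly when $\mu_\pm$ are real, that is, when $\Delta\ge0$. Otherwise $\alpha(1)-\alpha(0)$ and $\pi r$ lie strictly between the same consecutive multiples of $\pi$, and
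\begin{equation}
\mu_\pm=\mu_0^{-1/2}e^{\pm i\pi r}\;,\qquad S_{12}\sin\pi r>0\;,\qquad S_{21}\sin\pi r<0\;.\label{floq}
\end{equation}

As $\lambda\to0^+$, the normalized left eigenvector tends to $(\epsilon^2/2,\epsilon,1)$, the only left eigenvector of $e^{U_0}$ for its largest eigenvalue. So (\ref{hill}) tends to $\psi_{xx}+\epsilon\psi_x=0$, and $r\to0$. To compute $r(R_\ell)$, deform $(\rho,\epsilon)$ linearly to $(L,0)$, which keeps $L$ fixed. For large $\ell$ we have $\Delta(R_\ell)<0$ throughout the deformation, and $r(R_\ell)=\ell+1/2$ in the model case. Hence $\ell<r(R_\ell)<\ell+1$.

For $1\le n\le\ell$, the set $G_n=\{\lambda\in(0,R_\ell):r=n\}$ is therefore compact and nonempty. Its boundary points are zeros of $\Delta$, and its isolated points are multiple zeros. So it contains at least two zeros counted with multiplicity, and at least four if it is not connected. The same holds for $-G_n$. There are two further zeros. If $\epsilon=0$, they are at the origin. If $\epsilon>0$, then $\Delta(0)>0$ and $r=0$ for small $\lambda$; the largest point with $r=0$ and its negative are zeros.

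This accounts for all $4\ell+2$ zeros. Hence {\it all zeros of $\Delta$ are real, and $G_1<G_2<\cdots$ are compact intervals determined by $T$, with $\Delta>0$ in their interiors}. We call the gap $G_n$ closed if it is a point, and open otherwise. By (\ref{disc}),
\begin{equation}
\lambda^{1/3}=k_n+O(n^{-1/2})\qquad\mbox{for }\lambda\in G_n\;.\label{loc}
\end{equation}

By (\ref{floq}), both $S_{12}$ and $S_{21}$ change sign across $G_n$. A zero of $S_{12}$ gives an eigenvector of $M(0,\lambda)$ with first entry zero. At a closed gap, $S$ is diagonal with a double eigenvalue. Finally, the reflection $x\to-x$ takes solutions of (\ref{spec}) for $(m(x),-\lambda)$ to solutions for $(m(-x),\lambda)$ and inverts the multipliers. By (\ref{char}), $m(-x)$ has the same $T$ as $m(x)$, and so the same gaps. In summary:
\begin{enumerate}
\item[(G1)] {\it Each of the intervals $G_n$ and $-G_n$ contains a point at which $M(0,\lambda)$ has an eigenvector with first entry zero.}
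\item[(G2)] {\it At a closed gap, $S$ is a multiple of the identity.}
\end{enumerate}

\section{Action variables and their flows}\label{actions}

Let $\Gamma_n$ be a counterclockwise loop around $G_n$ in ${\rm Re}\,\lambda>0$. We take it symmetric about the real axis, crossing that axis twice, with no other zeros of $\Delta$ on or inside it. The eigenvalue $\mu_0$ stays simple inside $\Gamma_n$, so it is holomorphic there together with its projector $P_0$.

The function $(-1)^n\mu_0^{1/2}(T-\mu_0)/2$ is holomorphic inside $\Gamma_n$. It is at least $1$ on $G_n$ and equals $\cos\pi(r-n)$ on the rest of the real axis. The square of its arccosine is thus holomorphic near $G_n$, with exactly two zeros, the ends of $G_n$. Consequently $r$ continues from the real axis to a single valued holomorphic function inside $\Gamma_n$ with $G_n$ removed. So do the eigenvalues $\mu_\pm$ in (\ref{floq}) and their projectors $P_\pm$. We define
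\begin{equation}
I_n=\frac{i}{6}\oint_{\Gamma_n}r(\kappa)\,\frac{d\kappa}{\kappa^3}=\frac1{6\pi}\int_{G_n}\Big|\log\frac{\mu_+}{\mu_-}\Big|\,\frac{d\kappa}{\kappa^3}\;.\label{action}
\end{equation}
The second form follows by collapsing the contour, and shows that $I_n>0$ exactly when $G_n$ is open. The first shows that $I_n$ is smooth in $m$, since the contour can be kept fixed locally.

By (\ref{char}), $\delta\log\mu_\pm=(\mu_\pm\delta T-\delta T^*)/(3\mu_\pm^2-2T\mu_\pm+T^*)$. On a given level set, the gradient of $I_n$ therefore agrees with that of one fixed admissible functional. So the $I_n$ are in involution with $T(\lambda)$ and with each other. Their flows are global, and commute with each other and with all admissible flows.

Put $Q=(P_+-P_-)/2$. From (\ref{grad}),
\[
\frac{\delta I_n}{\delta m}=\frac1{6\pi}\oint_{\Gamma_n}Q_{13}\,\frac{d\kappa}{\kappa^2}\;.
\]
For large $n$ we may take for $\Gamma_n$ the image of the circle $|k-k_n|=k_1/4$, which has length $O(n^2)$. There $|\Delta|\asymp\cE^3$ by (\ref{disc}), so $|\mu_+-\mu_-|\asymp\cE^{-1/2}$ by (\ref{sizes}). Then (\ref{adj}) and (\ref{entries}) give
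\[
(P_\pm)_{13}=\frac{\mu_\pm M_{13}+M_{13}^*}{(\mu_\pm-\mu_0)(\mu_\pm-\mu_\mp)}=O(n^{-2})\;.
\]
Hence, uniformly in $x$ and on each level set,
\begin{equation}
\delta I_n/\delta m=O(n^{-6})\;.\label{decay}
\end{equation}

We turn to periodicity. By (\ref{lenard}) and (\ref{zc}), the flow of $I_n$ has velocity and Lax matrix
\[
\xi=\frac1{2\pi}\oint_{\Gamma_n}(Q_{12}+Q_{23})\frac{d\kappa}{\kappa}\;,\qquad V(\lambda)=\frac1{2\pi}\oint_{\Gamma_n}V_{Q(\kappa)}(\lambda)\frac{d\kappa}{\kappa}\;.
\]
The matrix $V$ is holomorphic off $\pm\Gamma_n$, with $V(0)=0$ and $V^\sigma=V^*$. It is real for real $\lambda$, because $\overline{Q(\kappa)}=-Q(\bar\kappa)$. By Cauchy's formula, its boundary values on $\Gamma_n$ satisfy $V_{\rm in}-V_{\rm out}=iQ(\lambda)$.

Fix a characteristic $x=X(t)$, and along it solve
\[
\Phi_t=(V+\xi U)\Phi\;,\qquad\Phi(0,\lambda)=\one\;.
\]
On the characteristic $M(t)=\Phi M(0)\Phi^{-1}$, and so $Q(t)=\Phi_{\rm out}Q(0)\Phi_{\rm out}^{-1}$ on $\Gamma_n$. It follows that
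\begin{equation}
\Phi_{\rm in}(t)=\Phi_{\rm out}(t)\,e^{itQ(0)}\qquad\mbox{on }\Gamma_n\;,\label{jump}
\end{equation}
since both sides solve the same initial value problem. At $t=2\pi$ the jump is
\[
e^{2\pi iQ}=P_0-P_+-P_-=2P_0-\one\;,
\]
which is holomorphic and invertible inside $\Gamma_n$. So $\Phi_{\rm out}(2\pi,\lambda)$ continues holomorphically and invertibly into $\Gamma_n$. By the symmetry $\Phi^*=J(\Phi^{-1})^\top J$ it also continues into $-\Gamma_n$, and it is entire.

By (\ref{VA}), $V_A+pU$ tends to $pU_0-A-A^\sigma$ as $\lambda\to\infty$. This limit is lower triangular by (\ref{sym}). By Liouville's theorem, $\Phi_{\rm out}(2\pi,\lambda)$ is therefore a constant lower triangular matrix. At $\lambda=0$ it equals $\exp[(X(2\pi)-X(0))U_0]$, whose $(1,2)$ entry vanishes only if $X(2\pi)=X(0)$. So every characteristic closes, and by (\ref{lagr}) {\it the flow of $I_n$ is $2\pi$-periodic}. This proves (A). We have also found that
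\begin{equation}
\Phi_{\rm out}(2\pi)=\one\;,\qquad\Phi_{\rm in}(2\pi)=2P_0-\one\;.\label{return}
\end{equation}

It remains to see how the flow turns the eigenvectors. Take $\lambda>0$ off $\Gamma_n$ and a real nonzero solution of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ lying in $W$. By (\ref{return}), $\Psi(0,2\pi)=\pm\Psi(0,0)$. So its Pr\"ufer angle at $x=0$ changes by a multiple of $\pi$ during one period. By continuity, this change is independent of $\Psi$ and constant on each of the three intervals into which $\Gamma_n$ cuts the positive axis. It is zero on the first interval, because $V\to0$ as $\lambda\to0$.

The relation (\ref{jump}) holds equally for the evolution at $x=0$. At the two real points of $\Gamma_n$, the restriction ${\cal J}$ of $2iQ$ to $W$ is real, with
\[
{\cal J}^2=-\one\;,\qquad S=\mu_0^{-1/2}(\cos\pi r+{\cal J}\sin\pi r)\;.
\]
By (\ref{floq}), ${\cal J}_{12}>0$ at both points. So $e^{t{\cal J}/2}$, $0\le t\le2\pi$, increases the angle by $\pi$. The change is therefore $\pi$ on the middle interval and zero again on the last.

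Let $\lambda_j$ be the midpoint of $G_j$, and $\tau_j$ the eigenvalue of $S(\lambda_j)$ of largest modulus. Both depend only on $T$. If $G_j$ is open, $\tau_j$ is simple, and the Pr\"ufer angle of its eigenvector defines a continuous function $\alpha_j:\Iso\to{\mathbb R}/\pi{\mathbb Z}$. We have shown that
\begin{equation}
\mbox{\it $2\alpha_j$ increases by $2\pi\delta_{jn}$ over one period of the flow of $I_n$.}\label{wind}
\end{equation}

\section{Uniqueness in the inverse problem}\label{inverse}

Suppose $m$ and $\tilde m$ lie in the same level set, and both have $\alpha_n=0$ for all open gaps. We will show that they coincide. In this section $M$ means $M(0,\lambda)$, and a tilde refers to $\tilde m$.

All entire functions below, including quotients, have order at most $1/3$. By the Phragm\'en-Lindel\"of theorem, such a function is constant if it is bounded on one ray. Choose one point in each of the intervals $\pm G_n$, and let $\Pi(\lambda)=\prod(1-\lambda/\zeta)$ over the chosen points $\zeta$. On the imaginary axis $\cF=\cE^{1/2}$, so (\ref{loc}), (\ref{disc0}) and (\ref{disc}) give $|\Pi|\asymp|\Delta_0|^{1/2}/|\lambda|\asymp\cE^2/|\lambda|$ for large $|\lambda|$. This proves an interpolation rule.
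\begin{enumerate}
\item[(R1)] {\it If $f$ vanishes at the chosen points and $f=O(\cE^2/\lambda)$ on the imaginary axis, then $f=f(0)\Pi$.}
\end{enumerate}
Write $b=M_{13}$, $c=M_{12}$ and $d=M_{23}$. Note that $M=\tilde M=e^{U_0}$ at $\lambda=0$, and that $b>0$ on $[0,\infty)$. There is also a division rule.
\begin{enumerate}
\item[(R2)] {\it If $i\le j$ and $b$ divides $f=M_{ij}-\tilde M_{ij}$, then $f=0$.}
\end{enumerate}
Indeed, $f/(\lambda b)$ is entire, and it is $O(1/k)$ on the positive axis by (\ref{entries}).

Let ${\cal O}$ be the matrix whose rows are the first rows of $M^{-1}$, $\one$ and $M$. By (\ref{char}),
\[
\Xi\equiv\det{\cal O}=cb^*+bd^*\;.
\]
An eigenvector of $M$ with first entry zero lies in the kernel of ${\cal O}$. So $\Xi(\lambda_n)=0$, by hypothesis for open gaps and by (G2) for closed ones. By (G1), also $\Xi(-\lambda_n')=0$ for some $\lambda_n'\in G_n$. From (\ref{entries}) and (R1),
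\begin{equation}
\Xi=\Xi(0)\prod_{n\ge1}\Big(1-\frac{\lambda}{\lambda_n}\Big)\Big(1+\frac{\lambda}{\lambda_n'}\Big)\;,\qquad\Xi(0)=\tilde\Xi(0)>0\;.\label{Xi}
\end{equation}
A common zero of $b$ and $b^*$ would be a zero of $\Xi$, hence real. This is impossible because $b>0$ on $[0,\infty)$. So $b$ and $b^*$ have no common zero, and neither do $\tilde b$ and $\tilde b^*$.

At $\lambda_n$ the first row of ${\rm adj}(\tau_n-M)$ vanishes. For an open gap, the columns of this matrix are multiples of an eigenvector with first entry zero. For a closed gap, $\tau_n-M$ has rank one by (G2). By (\ref{adj}), $b^*=-\tau_nb$ and $\tilde b^*=-\tau_n\tilde b$ at $\lambda_n$. The odd function $b\tilde b^*-b^*\tilde b$ thus vanishes at all $\pm\lambda_n$, and it is zero by (\ref{entries}) and (R1). Hence $b$ divides $\tilde b$, and (R2) gives $b=\tilde b$.

Now multiply ${\cal O}$ by the matrix whose columns are the last columns of $M^{-1}$, $\one$ and $M$. That matrix has determinant $-\Xi^*$. By the Cayley-Hamilton theorem the product is
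\[
\begin{pmatrix}T^*b^*+b&b^*&0\\ b^*&0&b\\ 0&b&Tb+b^*\end{pmatrix}\;.
\]
It depends only on $T$ and $b$, so $\Xi\Xi^*=\tilde\Xi\tilde\Xi^*$. Comparing zeros in (\ref{Xi}) gives $\lambda_n'=\tilde\lambda_n'$, and so $\Xi=\tilde\Xi$. In other words,
\[
(c-\tilde c)b^*+b(d-\tilde d)^*=0\;.
\]
Then $b$ divides $c-\tilde c$ and $d-\tilde d$, and both vanish by (R2). The $(1,3)$ entries of $MM^{-1}=M^{-1}M=\one$ read
\[
M_{11}b^*+bM_{11}^*=cc^*\;,\qquad M_{33}b^*+bM_{33}^*=dd^*\;.
\]
In the same way they give $M_{11}=\tilde M_{11}$ and $M_{33}=\tilde M_{33}$. The first rows of $M^{\pm1}$ now agree with those of $\tilde M^{\pm1}$. By the Cayley-Hamilton theorem, so do the first rows of $M^2$ and $\tilde M^2$. Thus ${\cal O}M={\cal O}\tilde M$, and since $\Xi\not\equiv0$ we have $M=\tilde M$.

To recover $m$, let $x(y)$ and $\tilde x(y)$ invert the two changes of variable of Section \ref{compact}. The matrix
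\[
B(y,\lambda)=\tilde Y(\tilde x(y),\lambda)\,Y(x(y),\lambda)^{-1}
\]
is entire in $\lambda$. It has period $L$ in $y$, because $M=\tilde M$ and $L=\tilde L$. Put $\hat B=K^{-1}\tilde\Lambda B\Lambda^{-1}K$. Then $\hat B(0)$ is bounded for large $k$, since $\tilde\Lambda\Lambda^{-1}$ is lower triangular. By (\ref{Zeq}),
\[
\hat B_y=k[C,\hat B]+O(\beta/k)\;,\qquad\beta=\sup_y\|\hat B\|\;.
\]
On the ray $\arg k=\pi/6$, the eigenvalues of $kC$ have real parts $0$ and $\pm\sqrt3|k|/2$. In an eigenbasis of $C$, periodicity then forces the off-diagonal entries of $\hat B$ to be $O(\beta/k^2)$. The diagonal entries differ from their values at $y=0$ by $O(\beta/k)$. So $\beta$ is bounded and $B_{13}=O(k^{-2})$ on this ray, which gives $B_{13}\equiv0$.

At $\lambda=0$ we have $B=\exp[(\tilde x-x)U_0]$, whose $(1,3)$ entry vanishes only if $\tilde x=x$. Hence $\tilde x(y)=x(y)$ for all $y$, and $\tilde m=m$. We conclude that {\it a level set contains at most one point at which $\alpha_n=0$ for all open gaps}.

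\section{Liouville-Arnold tori}\label{tori}

Fix a level set $\Iso$. Let $\cN$ be the set of indices of its open gaps, and ${\mathbb T}=({\mathbb R}/2\pi{\mathbb Z})^{\cN}$. By (\ref{decay}), the flow of $I_n$ moves points of $\Iso$ by $O(n^{-6})$ in the norm of $H^{-5}$. Since $\Iso$ is compact in $C^\infty$, this norm induces the $C^\infty$ topology on it. The finite compositions of the flows of the $I_n$, for times $\theta_n$, therefore converge uniformly on ${\mathbb T}\times\Iso$. The limit $\theta\cdot m$ is a continuous action of ${\mathbb T}$ on $\Iso$, and it commutes with all admissible flows.

Fix $m\in\Iso$ and $n\in\cN$. By (\ref{wind}), the continuous map $\theta\mapsto2\alpha_n(\theta\cdot m)-\theta_n$ from ${\mathbb T}$ to the circle has degree zero along each coordinate circle. It is uniformly close to the map obtained by setting all but finitely many coordinates to zero, so it lifts to a continuous real function $f_n$:
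\begin{equation}
2\alpha_n(\theta\cdot m)=\theta_n+f_n(\theta)\pmod{2\pi}\;.\label{lift}
\end{equation}
The map $\theta\mapsto(-f_n(\theta))_{n\in\cN}$ sends the compact convex set $\prod_n[-\max|f_n|,\max|f_n|]$ continuously into itself. By the Schauder-Tychonoff theorem it has a fixed point, and there all the angles (\ref{lift}) vanish. Every orbit thus contains the unique point of Section \ref{inverse}. So the action is transitive.

If $\theta^0\cdot m=m$, then by (\ref{lift}) the continuous function $\theta_n^0+f_n(\theta+\theta^0)-f_n(\theta)$ takes values in $2\pi{\mathbb Z}$, and so is constant. Averaging over ${\mathbb T}$ gives $\theta_n^0\in2\pi{\mathbb Z}$. So the action is free. The map $\theta\mapsto\theta\cdot m$ is a continuous bijection between compact Hausdorff spaces, and this proves (B).

An admissible flow now takes $m$ to $\theta(t)\cdot m$ for a unique continuous curve $\theta(t)$. Because the flow commutes with the action, the same curve serves for every point of $\Iso$, and $\theta(t+t')=\theta(t)+\theta(t')$. Hence $\theta_n(t)=\omega_nt$ for some real $\omega_n$. By Section \ref{charges} this applies to the OV and DP equations, whose solutions are therefore
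\begin{equation}
m(t)=(\omega t)\cdot m(0)\;.\label{linear}
\end{equation}
A continuous function on ${\mathbb T}$ is almost periodic along any such line. This proves (C) and completes the proof of the theorem. In particular, all Sobolev norms of a solution are bounded uniformly in time.

The fifth order equation $u_t=-\frac32D_x^3(u_{xx}+\frac13)^{-2/3}$ of \cite{BS} also has a global solution of the form (\ref{linear}) for every initial value with $m>0$. Up to a rescaling of time it is the flow of $L$. Divide $T(k^3)$ by $k$ times its value on $\Iso$. By (\ref{grad}) and (\ref{entries}), the gradients of these admissible functionals converge to $\rho^{-2}/3=\delta L/\delta m$ as $k\to+\infty$, uniformly on $\Iso$. Their flows are linear and uniformly Lipschitz in $t$ with values in $H^{-5}$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a linear flow that solves $m_t=\cD\,\delta L/\delta m$.

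Each torus is also Lyapunov stable in $C^\infty$. If $m_j\to m$, the bounds of Section \ref{compact} hold uniformly on the sets $\Iso(m_j)$, because $L$ and the integrals $\int\eta_i\,dy$ converge. Any sequence of points taken from these sets thus has a convergent subsequence. Its limit lies in $\Iso(m)$ by continuity of $T$.

Consider finally a nonzero smooth periodic travelling wave $u(x-ct)$ of the OV equation, with the unit period equal to any multiple of its wavelength. By (\ref{meq}), $m(u-c)^3$ is constant. The constant is nonzero, since otherwise $u_{xx}$ could take only the values $0$ and $-1/3$. So $m>0$ and $u\ne c$ everywhere. The OV flow and translation at speed $c$ are linear flows that agree at one point of the torus, and hence at all points. Every point of the torus then solves $((u-c)u_x)_x+u=0$ with $u\ne c$, and is determined by $(u(0),u_x(0))$. A torus of positive dimension that embeds in the plane is a circle, so this torus consists of the translates of the wave. Smooth periodic waves of any amplitude are therefore orbitally stable in $C^\infty$ under subharmonic perturbations. Johnson and Pelinovsky \cite{JP} proved such stability, in a fixed Sobolev norm, for waves of small amplitude.

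We have not shown that the values of the $I_n$ distinguish different tori, or that the angles can be chosen canonically over the whole phase space. Both would be needed for global Birkhoff coordinates like those of the KdV equation \cite{KP}.

\end{document}
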